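\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\qstau}{(Q(\tau),S(\tau))}
\newcommand{\RQ}{R\langle Q\rangle}
\newcommand{\RRQ}{R\langle\langle Q\rangle\rangle}

\begin{document}

\title[Jacobian algebras without completion]{Jacobian algebras without completion: trivial summands and closed surfaces}
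\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a quiver with potential over any field is Jacobi-finite if and only if, after a trivial summand is added, it is right-equivalent to one whose potential is finite and whose cyclic derivatives generate an ideal of the ordinary path algebra containing all long paths. This extends the admissibility theorem of Cerulli Irelli and Labardini-Fragoso from surfaces with boundary to all Jacobi-finite quivers with potentials, and answers their question on mutation invariance, in both cases up to trivial summands. We then compute the non-completed Jacobian algebra of every triangulation of a closed surface: it is the product of the completed one and a matrix algebra over a twisted group algebra of the fundamental group of a circle bundle. Finally, on every closed surface with at least two punctures we find triangulations for which a right-equivalence removes the second factor, with no trivial summand.
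\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{CL}, Cerulli Irelli and Labardini-Fragoso obtained three results on marked surfaces with non-empty boundary. The quivers with potentials (QPs) of tagged triangulations are compatible with flips, their Jacobian algebras can be computed without completing the path algebra, and cluster monomials are linearly independent. The first result was strengthened and extended to closed surfaces in \cite{Lab4} and \cite{GLS}. The third now holds in all skew-symmetric cluster algebras \cite{CKLP}. This paper concerns the second, the \emph{admissibility theorem} \cite[Theorem 5.7]{CL}, and the accompanying question of whether admissibility is invariant under mutation \cite[Question 7.2]{CL}.

The closest later results that we know concern completed algebras. Ladkani \cite{Lad} proved that the QPs of closed surfaces are Jacobi-finite (see also \cite{TV} for spheres). Hua and Zhou \cite{HZ1,HZ2} proved that in characteristic zero a Jacobi-finite potential is right-equivalent to a finite one. Neither result controls the non-completed algebra, which is infinite-dimensional already for the once-punctured torus \cite[Remark 5.2]{CL}.

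Here is an outline of the paper. Section \ref{sec:background} fixes notation. We call a QP \emph{admissible} if its potential is finite and all long paths lie in the ideal that its cyclic derivatives generate in the ordinary path algebra. In Section \ref{sec:stable} we prove Theorem \ref{thm:stable}, our first main result: a QP is Jacobi-finite if and only if its direct sum with some trivial QP is right-equivalent to an admissible QP. There is no hypothesis on the quiver or the field. Since a trivial summand changes neither the Jacobian algebra nor the reduced part, every finite-dimensional Jacobian algebra is also a non-completed Jacobian algebra, and admissibility up to trivial summands is a mutation invariant.

Section \ref{sec:closed} treats the usual potential $S(\tau)$ of an arbitrary triangulation of a closed surface of genus $\gen$ with $p$ punctures. Our second main result, Theorem \ref{thm:structure}, identifies the non-completed Jacobian algebra with
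\[
\cP\qstau\times\Mat_m(B).
\]
Here $B$ is, up to a scalar twist, the group algebra of the fundamental group of the circle bundle of Euler number $4\gen-4+p$ over the surface. This determines the exact range of the admissibility theorem for $S(\tau)$ itself: the only closed surface to which it extends is the sphere with four punctures. It also shows that for closed surfaces a single 2-cycle suffices as trivial summand.

In Section \ref{sec:reduced} we show that the extra factor can often be removed without changing the quiver. By Theorem \ref{thm:reduced}, our third main result, $\qstau$ is right-equivalent to an admissible QP as soon as some puncture is not the endpoint of a loop and has, like its neighbours, valence at least three. Every closed surface with at least two punctures has such a triangulation. The same method applies to the once-punctured torus in characteristic different from two.

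We do not decide whether the trivial summand can always be omitted, so the question of \cite{CL} remains open for reduced QPs. In Section \ref{sec:question} we show that a positive answer would require the existence of a very special polynomial in two non-commuting variables.

The ground field $K$ is arbitrary unless otherwise stated.

\section{Algebraic and combinatorial background}\label{sec:background}

\subsection{Admissible quivers with potentials}

We use the terminology of \cite{DWZ}. Quivers are finite and loop-free, and potentials are taken up to cyclic equivalence. Unlike \cite{CL}, we compose paths from left to right, which only replaces each algebra by its opposite. We write $\RQ$ and $\RRQ$ for the path algebra and its completion, where $R$ is the span of the vertex idempotents $e_i$. The symbol $\m$ denotes the arrow ideal of whichever algebra is under discussion.

The Jacobian algebra $\cP(Q,S)$ is the quotient of $\RRQ$ by the closed ideal $J(S)$ generated by the cyclic derivatives $\partial_aS$. It is unchanged by right-equivalences and by adding trivial QPs \cite[Propositions 3.7 and 4.5]{DWZ}. The QP is \emph{Jacobi-finite} if $\cP(Q,S)$ is finite-dimensional. This property is invariant under mutation \cite[Corollary 6.6]{DWZ}. If $S$ is finite, we put
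\[
A(Q,S)=\RQ/J_0(S),
\]
where $J_0(S)$ is the ideal of $\RQ$ generated by the $\partial_aS$.

\begin{defi}
A QP $(Q,S)$ is \emph{admissible} if $S$ is finite and $\m$ is nilpotent in $A(Q,S)$.
\end{defi}

We do not ask that $J_0(S)\subseteq\m^2$. This is automatic when $(Q,S)$ is reduced.

\begin{lemma}\label{lemma:basic}
Let $S$ be finite and $A=A(Q,S)$. Then $(Q,S)$ is Jacobi-finite if and only if $\m^N=\m^{N+1}$ in $A$ for some $N$, and in that case $\cP(Q,S)=A/\m^N$. In particular, $(Q,S)$ is admissible if and only if it is Jacobi-finite and the canonical map $A\to\cP(Q,S)$ is bijective.
\end{lemma}

\begin{proof}
For every $k$ we have $\cP(Q,S)/\m^k=A/\m^k$, and $\cP(Q,S)$ is the inverse limit of these finite-dimensional algebras.
\end{proof}

Thus the \emph{admissibility condition} of \cite[Definition 5.1]{CL} holds exactly for the QPs that are admissible and non-degenerate.

\subsection{Finite determinacy}

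In characteristic zero, the last assertion of the next lemma is due to Hua and Zhou \cite{HZ1,HZ2}. We include the usual successive approximation argument, which works over any field.

\begin{lemma}\label{lemma:determinacy}
Let $(Q,S)$ be a QP and $N\geq1$. Suppose that for every $k>2N$, each cycle of length $k$ is cyclically equivalent modulo $\m^{k+1}$ to a sum $\sum_au_a\partial_aS$, with $u_a\in\m^{k-N}$ parallel to $a$. Then every potential in $S+\m^{2N+1}$ is right-equivalent to $S$. In particular, a Jacobi-finite potential is right-equivalent to a finite one.
\end{lemma}

\begin{proof}
Let $D\in\m^k$ be a potential, with $k>2N$, and write $D\equiv\sum_au_a\partial_aS$ as in the hypothesis. Since $k-N\geq2$ and $2(k-N)>k$, the substitution $a\mapsto a-u_a$ is an automorphism taking $S+D$ into $S+\m^{k+1}$. Repeat this step. The orders of the $u_a$ tend to infinity, so the compositions converge to a right-equivalence from $S+D$ to $S$.

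If $S$ is Jacobi-finite, then $\m^N\subseteq J(S)$ for some $N\geq1$. Write a cycle of length $k$ as $wp$, with $p$ of length $N$. Modulo $\m^{N+1}$, the path $p$ is a finite sum of elements $v(\partial_aS)v'$, and $wv(\partial_aS)v'$ is cyclically equivalent to $v'wv\,\partial_aS$. So the hypothesis holds, and $S$ is right-equivalent to a truncation of itself.
\end{proof}

\subsection{The QP of a triangulation of a closed surface}\label{subsec:surface}

Let $\Sigma$ be a closed connected oriented surface of genus $\gen$ with $p\geq1$ punctures, where $p\geq4$ if $\gen=0$. Choose a scalar $x_q\in K^\times$ for each puncture $q$. The QP of a tagged triangulation is that of an ideal triangulation, up to relabelling the vertices and changing the signs of some $x_q$ \cite[Section 3]{Lab4}. Since our scalars are arbitrary, it is enough to consider an ideal triangulation $\tau$. We write its QP \cite{Lab1}, \cite[Definition 4.1]{CL} in the notation of \cite{Lad}, adapted so as to allow self-folded triangles.

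Let $Q^\flat$ be the quiver whose vertices are the arcs of $\tau$ that are not folded sides, with one arrow for each corner of each non-self-folded triangle. A vertex is \emph{special} if it is the loop enclosing a self-folded triangle. For an arrow $\alpha$, let $f(\alpha)$ be the next arrow in its triangle. Let $g(\alpha)$ be the next arrow around its puncture, self-folded triangles being skipped. If $\alpha$ ends at a special vertex, then $f(\alpha)=g(\alpha)$ is the only arrow leaving that vertex. Otherwise $f(\alpha)$ and $g(\alpha)$ are the two arrows leaving it. The $g$-orbits correspond to the punctures not enclosed in self-folded triangles. The orbit of $\alpha$ has $n_\alpha\geq2$ elements.

The unreduced quiver $\widehat Q(\tau)$ is obtained by replacing each special vertex $\ell$ by two vertices, the folded side $\ell^+$ and the loop $\ell^-$. Each arrow of $Q^\flat$ has one lift for each choice of lifts of its endpoints, and we use the same letter for an arrow and for the sum of its lifts. Let $\eps$ be the sum of the idempotents of all vertices other than the $\ell^-$. Put
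\[
T_\alpha=\alpha f(\alpha)f^2(\alpha),\qquad
P_\alpha=\eps\, g(\alpha)\,\eps\, g^2(\alpha)\,\eps\cdots g^{n_\alpha-1}(\alpha)\,\eps,\qquad
G_\alpha=\eps\alpha P_\alpha .
\]
For each self-folded triangle, with enclosed puncture $q$, rescale by $-x_q$ the arrows leaving its folded side. The unreduced potential then becomes
\begin{equation}\label{eq:potential}
\widehat S(\tau)=\sum_{f\text{-orbits}}T_\alpha-\sum_{g\text{-orbits}}y_\alpha G_\alpha ,
\qquad\text{where}\quad
\kappa:=\prod_{g\text{-orbits}}y_\alpha=\prod_q(-x_q).
\end{equation}
The scalars $y_\alpha\in K^\times$ are constant on $g$-orbits. For the sphere with four punctures we take \eqref{eq:potential} as the definition. Summing the cyclic derivatives with respect to the lifts of $\alpha$, we see that $A(\widehat Q(\tau),\widehat S(\tau))$ is defined by the relations
\begin{equation}\label{eq:relations}
f(\alpha)f^2(\alpha)=y_\alpha P_\alpha .
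\end{equation}

The \emph{valence} of a puncture is the number of ends of arcs at it. A $g$-orbit $\{\alpha,\alpha'\}$ with two elements meets no special vertex and surrounds a puncture of valence two. We call its arrows \emph{cancelled}. A triangle contains at most one cancelled arrow, since otherwise $\Sigma$ would be a sphere with three punctures. The terms of \eqref{eq:potential} involving $\alpha$ or $\alpha'$ are therefore $\alpha u+\alpha'u'-y\alpha\alpha'$, where $y=y_\alpha$ and no cancelled arrow occurs in $u=f(\alpha)f^2(\alpha)$ or $u'=f(\alpha')f^2(\alpha')$. The automorphism $\alpha\mapsto\alpha+u'/y$, $\alpha'\mapsto\alpha'+u/y$ of the ordinary path algebra turns these terms into $uu'/y-y\alpha\alpha'$. Deleting the cancelled arrows now gives the reduced QP $\qstau$. We always mean this finite representative. Thus
\[
A\qstau=A(\widehat Q(\tau),\widehat S(\tau)),
\]
and $\alpha=u'/y$ in this algebra.

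We will use the following theorem of Ladkani.

\begin{thm}[\cite{Lad}]\label{thm:ladkani}
If $\Sigma$ is not a sphere with four punctures, then $\qstau$ is Jacobi-finite for every ideal triangulation $\tau$ and every choice of scalars.
\end{thm}

The same QPs are non-degenerate. This is \cite[Section 9]{Lab4}, except for the sphere with five punctures, which is treated over $\C$ in \cite{GLS}.

\section{Admissibility up to a trivial summand}\label{sec:stable}

\begin{thm}\label{thm:stable}
A QP $(Q,S)$ is Jacobi-finite if and only if there is a trivial QP $(C,T)$ such that $(Q,S)\oplus(C,T)$ is right-equivalent to an admissible QP.
\end{thm}

The proof kills the long paths by inverting one matrix. It combines Higman's linearization trick with the Rabinowitsch trick, the equation for the inverse being imposed by Lagrange multipliers. Some care is needed in order not to create loops.

\begin{proof}
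The condition is sufficient by Lemma \ref{lemma:basic}. Conversely, let $(Q,S)$ be Jacobi-finite. By Lemma \ref{lemma:determinacy} we may assume that $S$ is finite. By Lemma \ref{lemma:basic} there are $L>N\geq1$ such that each path of length $N$ is congruent modulo $J_0(S)$ to a linear combination of parallel paths with lengths in $[N+1,L]$.

Let $\mathbf p=(p_1,\ldots,p_n)$ be the row of all paths with lengths in $[N,L]$, and let $v_i$ be the vertex where $p_i$ ends. Each $p_j$ of length greater than $N$ is some $p_i$ followed by an arrow. Hence
\begin{equation}\label{eq:nakayama}
\mathbf p\,(1-M)=0\quad\text{in }A(Q,S),
\end{equation}
for a matrix $M$ whose entry $M_{ij}$ is a linear combination of arrows $v_i\to v_j$.

All matrices below are $n\times n$, with $(i,j)$ entry a linear combination of paths from $v_i$ to $v_j$, and $1=\operatorname{diag}(e_{v_i})$. Write such a matrix as $Y=Y^d+Y^o$, where $Y^d$ keeps the entries with $v_i=v_j$ and $Y^o$ keeps the others. A product of a $d$-part and an $o$-part, in either order, is an $o$-part. Since $Q$ has no loops, $M=M^o$.

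Let $C$ have two arrows $x_{ij},u_{ij}\colon v_i\to v_j$ for each pair $(i,j)$ with $v_i\neq v_j$. They form matrices $X=X^o$ and $U=U^o$, and $T=\tr(UX)$ is a trivial potential on $C$. Put
\[
V=X+(MX)^d,\qquad Z=(1-M)V-M,\qquad W=S+\tr(UZ).
\]
Expanding gives
\[
Z=X-M-(MX)^o-M(MX)^d .
\]
In particular $Z=Z^o$, and the substitution $x_{ij}\mapsto Z_{ij}$, fixing all other arrows, has invertible linear part. It is therefore a right-equivalence from $S+T$ to the finite potential $W$.

We now compute in $A(Q\oplus C,W)$. The derivatives with respect to the $u_{ij}$ give $Z=0$, that is,
\begin{equation}\label{eq:rightinverse}
(1-M)(1+V)=1 .
\end{equation}
Put $Y=U(1-M)$. The part of $W$ that involves $X$ is
\[
\tr(YV)=\tr(YX)+\tr(Y^dMX).
\]
So the derivatives with respect to the $x_{ij}$ give $Y^o+Y^dM=0$, and hence
\[
(U-Y^d)(1-M)=Y-Y^d+Y^dM=0 .
\]
By \eqref{eq:rightinverse} we get $U=Y^d$. Taking $o$-parts gives $U=0$.

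For an arrow $a$ of $Q$, every term of $\partial_aW-\partial_aS$ contains some $u_{ij}$. Thus $\partial_aS=0$, and \eqref{eq:nakayama} holds in $A(Q\oplus C,W)$. With \eqref{eq:rightinverse} it gives $\mathbf p=0$, so all paths of length $N$ in $Q$ vanish. Then $M^N=0$, and \eqref{eq:rightinverse} gives $V=M+\cdots+M^{N-1}$. Since $X=V^o$, every arrow of $C$ is equal to a linear combination of paths of positive length in $Q$. Hence all paths of length $N$ in $Q\oplus C$ vanish.
\end{proof}

Lemma \ref{lemma:basic} and the mutation invariance of Jacobi-finiteness give the following.

\begin{coro}\label{coro:stable}
\begin{enumerate}
\item Every finite-dimensional Jacobian algebra is isomorphic to $A(Q,W)$ for some quiver $Q$ and finite potential $W$.
\item Suppose that the admissibility condition holds for $(Q,S)$. Then every iterated mutation of $(Q,S)$ is non-degenerate and is the reduced part of an admissible QP.
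\end{enumerate}
\end{coro}

\section{The non-completed Jacobian algebra of a closed surface}\label{sec:closed}

We keep the notation of Subsection \ref{subsec:surface} and write $A=A\qstau$. Let $m$ be the number of arcs of $\tau$ minus the number of self-folded triangles. Put $d=4\gen-4+p$ and
\[
B=K[z^{\pm1}]\big\langle\xi_1^{\pm1},\eta_1^{\pm1},\ldots,\xi_\gen^{\pm1},\eta_\gen^{\pm1}\big\rangle\Big/\Big(\kappa z^d\prod_{i=1}^{\gen}\xi_i\eta_i\xi_i^{-1}\eta_i^{-1}-1\Big),
\]
where $z$ is central. Note that $d>0$ except for the sphere with four punctures, where $d=0$. If $d>0$ and $\kappa$ has a $d$-th root in $K$, then rescaling $z$ identifies $B$ with the group algebra of the fundamental group of the circle bundle over $\Sigma$ of Euler number $d$.

\begin{thm}\label{thm:structure}
Let $\tau$ be any ideal triangulation of a closed surface. If $d=0$, assume that $\kappa\neq1$. Then
\[
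A\qstau\cong\cP\qstau\times\Mat_m(B),
\]
and the first projection is the canonical map.
\end{thm}

The two factors will be separated by a central element. This element is familiar from dimer models \cite{Boc} and appears in the completed algebra in \cite{Lad}.

\begin{lemma}\label{lemma:z}
In $A$ we have $T_\alpha=y_\alpha G_\alpha$, and this element $z_i$ depends only on the vertex $i$ of $Q^\flat$ where $\alpha$ starts. The sum $z=\sum_iz_i$ is central, satisfies $z=\eps z$, and $\m^L\subseteq zA$ for some $L$.
\end{lemma}

\begin{proof}
Put $\bar\alpha=g(f^2(\alpha))$. This is the other arrow starting at $i$, or $\alpha$ itself if $i$ is special. Applying \eqref{eq:relations} to $\alpha$ and to $f^2(\alpha)$ gives
\[
T_\alpha=y_\alpha\,\alpha P_\alpha=y_{\bar\alpha}\,P_{f^2(\alpha)}f^2(\alpha).
\]
Hence $T_\alpha=\eps T_\alpha\eps$, and so $T_\alpha=y_\alpha G_\alpha=y_{\bar\alpha}G_{\bar\alpha}=T_{\bar\alpha}$. Each $z_i$ is a multiple of a cycle in $\widehat Q(\tau)$, so $z$ commutes with the vertex idempotents. Also $z\alpha=T_\alpha\alpha=\alpha T_{f(\alpha)}=\alpha z$. Thus $z$ is central.

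By a \emph{word} we mean a product of arrows of $Q^\flat$ in which each junction is either an \emph{$f$-junction} $\alpha f(\alpha)$ or a \emph{$g$-junction} $\alpha\eps g(\alpha)$. Passing through $\ell^+$ or $\ell^-$ amounts to inserting $\eps$ or $1-\eps$. So the paths of length $L$ lie in the $R$-bimodule spanned by the words of length $L$.

We claim that a word with two $f$-junctions lies in $zA$. It has a factor
\[
\beta\,\alpha_1\eps\alpha_2\eps\cdots\eps\alpha_r\,f(\alpha_r),\qquad \alpha_1=f(\beta),\quad\alpha_{k+1}=g(\alpha_k),
\]
and we use induction on $r$. If $r=1$, the factor is $T_\beta$. Let $r>1$. By \eqref{eq:relations}, $\alpha_rf(\alpha_r)$ is a scalar multiple of $P_{f^2(\alpha_r)}$, so the last $\eps$ may be omitted. If $\alpha_r$ starts at a special vertex, then $\alpha_r=f(\alpha_{r-1})$ and the factor ends with $T_{\alpha_{r-1}}$. Otherwise $P_{f^2(\alpha_r)}$ begins with $\bar\alpha_r=f(\alpha_{r-1})$, and the induction hypothesis applies. This proves the claim.

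A sufficiently long word with at most one $f$-junction contains some $G_\alpha$, so it too lies in $zA$.
\end{proof}

The next lemma adapts a known computation for dimer models, where one obtains the trivial circle bundle; see \cite{Boc,Dav}.

\begin{lemma}\label{lemma:localization}
For every choice of scalars, $A[z^{-1}]\cong\Mat_m(B)$. The idempotents of the vertices $\ell^-$ map to zero, and the other vertex idempotents map to the diagonal matrix units.
\end{lemma}

\begin{proof}
In $A[z^{-1}]$ we have $\eps=1$, and each arrow $\alpha$ of $Q^\flat$ has the inverse $z^{-1}f(\alpha)f^2(\alpha)$. When $\alpha$ is invertible, \eqref{eq:relations} is equivalent to $T_\alpha=y_\alpha G_\alpha$. So $A[z^{-1}]$ is the algebra over $K[z^{\pm1}]$ of the fundamental groupoid of the graph $Q^\flat$, modulo the relations saying that each cycle $T_\alpha$ equals $z$ and each cycle $G_\alpha$ equals $z/y_\alpha$. A maximal tree in $Q^\flat$ identifies it with the algebra of $m\times m$ matrices over the corresponding quotient of $K[z^{\pm1}][\pi_1(Q^\flat)]$.

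Draw $Q^\flat$ on $\Sigma$, with its vertices at the midpoints of the arcs. The complement is a union of open discs, one for each $f$-orbit and one for each $g$-orbit. The cycles $T_\alpha$ and $G_\alpha$ run around these discs in opposite senses. Therefore $\pi_1(Q^\flat)$ is generated by elements $\xi_i,\eta_i$ and one element $\gamma_k$ for each disc, subject to
\[
\prod_i\xi_i\eta_i\xi_i^{-1}\eta_i^{-1}\prod_k\gamma_k=1,
\]
where $\gamma_k$ is conjugate to $T_\alpha$ or to $G_\alpha^{-1}$ according to the type of the disc. Our relations set $\gamma_k$ equal to $z$ or to $y_\alpha z^{-1}$.

The triangulation has $4\gen-4+2p$ triangles. Each self-folded triangle accounts for one missing $f$-orbit and one missing $g$-orbit. So there are $d$ more $f$-orbits than $g$-orbits, and $\prod_k\gamma_k=\kappa z^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
If $d=0$ and $\kappa\neq1$, then $B=0$. So $z$ is nilpotent by Lemma \ref{lemma:localization}, and $\m$ is nilpotent by Lemma \ref{lemma:z}. Hence $A=\cP\qstau$.

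Let $d>0$. By Theorem \ref{thm:ladkani} and Lemma \ref{lemma:basic}, there is $N$ with $\m^N=\m^{N+1}$ in $A$. Then
\[
z^NA\subseteq\m^N=\m^{2LN}\subseteq z^{2N}A,
\]
so $\m^N=z^NA$, and $z^N=z^{2N}w$ for some $w\in A$. For $a\in A$, the element $a-z^Nwa$ is annihilated by $z^N$. If $a\in z^NA$ is annihilated by $z^N$, then $a=wz^Na=0$. Thus $A$ is the direct sum of the two-sided ideals $z^NA$ and $\{a: z^Na=0\}$. It follows that $A\cong A/z^NA\times A[z^{-1}]$. The first factor is $A/\m^N=\cP\qstau$, and the second is given by Lemma \ref{lemma:localization}.
\end{proof}

\begin{coro}\label{coro:range}
For a triangulation $\tau$ of a closed surface, $\qstau$ is admissible if and only if $\Sigma$ is a sphere with four punctures and $\kappa\neq1$. The kernel of $A\qstau\to\cP\qstau$ has dimension $(p-4)m^2$ for a sphere with $p\geq5$ punctures. It is infinite-dimensional if $\gen\geq1$.
\end{coro}

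\begin{proof}
For $\gen=0$ we have $B=K[z^{\pm1}]/(\kappa z^{p-4}-1)$. For $\gen\geq1$, the algebra $B$ has infinitely many characters with values in an algebraic closure of $K$. If $B\neq0$, then $z$ is not nilpotent in $A$, by Lemma \ref{lemma:localization}.
\end{proof}

\begin{coro}\label{coro:onecycle}
Under the hypotheses of Theorem \ref{thm:structure}, the trivial summand in Theorem \ref{thm:stable} can be taken to be a single 2-cycle.
\end{coro}

\begin{proof}
Choose an arrow $a\colon i\to j$ of $Q(\tau)$ with neither endpoint of the form $\ell^-$. It is invertible in the second factor of $A$, so there is $w\in e_jR\langle Q(\tau)\rangle e_i$ such that $c=aw$ equals $e_i$ in that factor. For large $N$ we have $c^N(1-c)=0$ in $A$ and $A/(c^N)=\cP\qstau$.

Add arrows $v\colon i\to j$ and $u\colon j\to i$. The potential $W=S(\tau)+u\big((1-c)v-a\big)$ is right-equivalent to $S(\tau)+uv$. Its derivatives give $(1-c)v=a$ and $u(1-c)=0$. The first relation implies $(1-c)(1+vw)=1$, so $u=0$. Then the relations of $A$ hold, so $c^N=0$ and $v=(1+c+\cdots+c^{N-1})a$. Hence all long paths vanish.
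\end{proof}

\section{Admissible potentials on the quiver of a triangulation}\label{sec:reduced}

Corollary \ref{coro:range} concerns one representative of a right-equivalence class. We now show that other representatives can behave better. Two punctures are \emph{neighbours} if an arc of $\tau$ joins them.

\begin{thm}\label{thm:reduced}
Let $\tau$ be as in Theorem \ref{thm:structure}. Suppose that some puncture $q$ is not the endpoint of a loop of $\tau$, and that $q$ and all its neighbours have valence at least three. Then $S(\tau)$ is right-equivalent to a finite potential $W$ on $Q(\tau)$ such that $(Q(\tau),W)$ is admissible.
\end{thm}

The right-equivalence will change a single arrow. It is a non-commutative version of an affine modification $(x,y)\mapsto(x,h(x)y)$, a map whose image misses most of the locus $h=0$.

\begin{lemma}\label{lemma:modification}
Let $S$ be a finite potential on a quiver $Q$. Suppose that $A(Q,S)=A_0\times A_1$, with $\m$ nilpotent in $A_0$. Let $a$ be an arrow ending at a vertex $j$ and let $b$ be an arrow starting at $j$. Let $F\subseteq\RQ$ be the subalgebra generated by $R$ and all other arrows. Assume that
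\begin{enumerate}
\item $\partial_aS\in u+b\,\RQ$ for some $u\in F$;
\item some $c\in e_juFe_j$ equals $e_j$ in $A_1$, and $A_1e_jA_1=A_1$.
\end{enumerate}
Let $\varphi$ send $b$ to $(1-c)b$ and fix the other arrows. Then $(Q,\varphi(S))$ is admissible and right-equivalent to $(Q,S)$.
\end{lemma}

\begin{proof}
Since $u\in\m$, we have $c\in\m$, so $\varphi$ is an automorphism of $\RRQ$. Put $h=1-c$. As $h$ involves neither $a$ nor $b$, the chain rule gives
\[
\partial_a\varphi(S)=\varphi(\partial_aS)\in u+h\,\RQ,\qquad \partial_b\varphi(S)=\varphi(\partial_bS)\,h .
\]
For any other arrow $\alpha$, the difference $\partial_\alpha\varphi(S)-\varphi(\partial_\alpha S)$ lies in the ideal generated by $\varphi(\partial_bS)$.

Work in $A'=A(Q,\varphi(S))$. The first formula gives $u\in hA'$, hence $c\in hA'$, and hence $1=h+c\in hA'$. So $h$ has a right inverse. The second formula now gives $\varphi(\partial_bS)=0$, and then $\varphi(\partial_\alpha S)=0$ for all $\alpha$. Thus $\varphi$ induces a homomorphism $\bar\varphi\colon A(Q,S)\to A'$.

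For large $N$ we have $c^N=(0,e_j)$ in $A_0\times A_1$, so $c^Nh=0$ there. Since $\varphi(c)=c$ and $h$ has a right inverse in $A'$, it follows that $c^N=0$ in $A'$. Therefore $\bar\varphi$ kills $A_1e_jA_1=A_1$. Moreover, $b=\bar\varphi\big((1+c+\cdots+c^{N-1})b\big)$, so $\bar\varphi$ maps the arrow ideal onto the arrow ideal. The latter is thus an image of the nilpotent arrow ideal of $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
Write $A=A_0\times A_1$ as in Theorem \ref{thm:structure}, so that $A_1=A[z^{-1}]$. Call the arrows of the $g$-orbit around $q$ the \emph{$q$-arrows}. No loop ends at $q$, so their endpoints are not special, and a triangle contains at most one of them. By the assumption on valences, a triangle containing a $q$-arrow contains no cancelled arrow.

We claim that $A_1$ is generated by $R$ and the arrows of $Q(\tau)$ that are not $q$-arrows. Since $A_1=zA_1$, it is spanned by paths of $\widehat Q(\tau)$ that do not consist entirely of $q$-arrows. If such a path contains a $q$-arrow, then some $q$-arrow $\alpha$ in it is followed by a lift of $f(\alpha)$ or preceded by a lift of $f^2(\alpha)$. By \eqref{eq:relations}, the products $\alpha f(\alpha)$ and $f^2(\alpha)\alpha$ are scalar multiples of $P_{f^2(\alpha)}$ and $P_{f(\alpha)}$. These have positive length and contain no $q$-arrow. By induction, all $q$-arrows can be eliminated from the path. Finally, each cancelled arrow is a multiple of a product of two non-cancelled arrows from a triangle with no $q$-arrow. This proves the claim.

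Let $a\colon i\to j$ be a $q$-arrow, and put $b=g(a)$ and $u=f(a)f^2(a)$. Then $\partial_aS(\tau)=u-y_aP_a$, and $P_a$ begins with $b$. So condition (1) of Lemma \ref{lemma:modification} holds. By the claim, some $w\in e_iFe_j$ equals $z^{-1}a$ in $A_1$. Then $c=uw$ equals $e_j$ in $A_1$. Also $A_1e_jA_1=A_1$ by Lemma \ref{lemma:localization}. So condition (2) holds, and the theorem follows.
\end{proof}

\begin{coro}\label{coro:existence}
Every closed surface with at least two punctures, and at least five if it is a sphere, has a triangulation whose QP is right-equivalent to an admissible QP on the same quiver. Over $\C$, this QP satisfies the admissibility condition of \cite{CL}.
\end{coro}

\begin{proof}
Forget a puncture $q$ and triangulate without self-folded triangles. Then join $q$ to the three corners of the triangle containing it, and apply Theorem \ref{thm:reduced}. Non-degeneracy was recalled in Subsection \ref{subsec:surface}.
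\end{proof}

Lemma \ref{lemma:modification} also applies to the example of non-admissibility given in \cite[Remark 5.2]{CL}.

\begin{prop}\label{prop:torus}
If $\operatorname{char}K\neq2$, then the QP of the once-punctured torus is right-equivalent to an admissible QP.
\end{prop}

\begin{proof}
The quiver has arrows $a_i,b_i\colon i\to i+1$ for $i\in\Z/3\Z$. The potential is $S=T+xG$, where $T=a_0a_1a_2+b_0b_1b_2$ and $G=a_0b_1a_2b_0a_1b_2$. Put $s_i=(a_i+b_i)/2$, $t_i=(a_i-b_i)/2$ and $\lambda=32x$. Let
\[
W=T+\lambda(s_0s_1s_2)^2=2(s_0s_1s_2+s_0t_1t_2+t_0s_1t_2+t_0t_1s_2)+\lambda(s_0s_1s_2)^2 .
\]

We first show that $W$ is right-equivalent to $S$, removing cycles with $f$-junctions as in \cite{GLM}. A cycle of length $k$ with an $f$-junction is cyclically equivalent modulo $\m^{k+1}$ to some $u\,\partial_\alpha S$ with $u\in\m^{k-2}$. All cycles in $W-S$ have an $f$-junction, and so do all cycles of length $9$. Two steps of the procedure in Lemma \ref{lemma:determinacy} therefore take $W$ into $S+\m^{12}$. The only cycles without an $f$-junction are the powers $G^n$, of length $k=6n$. For $n\geq2$, replace five consecutive arrows of $G^n$ by two sides of a triangle, using a derivative of $S$. This creates a complete triangle. Now replace a different pair of its sides by five arrows. The result is a multiple of a cycle of length $k$ with an $f$-junction, and both steps use multipliers in $\m^{k-5}$. So Lemma \ref{lemma:determinacy} applies with $N=5$.

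With $s=\sum s_i$ and $t=\sum t_i$, the relations of $A(Q,W)$ are
\[
st+ts=0,\qquad s^2+t^2+\lambda s^5=0 .
\]
Thus $s^5$ both commutes and anticommutes with $t$. So $s^5t=ts^5=0$ and $s^7(1+\lambda s^3)=0$. It follows that $(-\lambda s^3)^3$ is a central idempotent. It splits $A(Q,W)$ as $A_0\times A_1$, where $\m$ is nilpotent in $A_0$, while $t=0$ and $\lambda s^3=-1$ in $A_1$.

Take as arrows $s_0,s_1,s_2$ together with $a=t_0$, $b=t_1-s_1$ and $t'=t_2+s_2$. Then $\partial_aW=2s_1t'+2bs_2$, and $c=-\lambda s_1t's_0$ equals $e_1$ in $A_1$. Now apply Lemma \ref{lemma:modification}.
\end{proof}

\begin{remark}
For the other triangulations of closed surfaces with $d>0$, including all triangulations of once-punctured surfaces of genus at least two, we have proved only Corollary \ref{coro:onecycle}.
\end{remark}

\section{Mutation invariance and a problem in two variables}\label{sec:question}

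In this section $K=\C$. Following \cite[Remark 6.3]{CL}, we read \cite[Question 7.2]{CL} as asking whether the existence of a representative satisfying the admissibility condition is preserved by mutation. Theorem \ref{thm:reduced} yields a small test case.

\begin{prop}\label{prop:test}
Suppose that the answer to this question is positive. Then there is a polynomial $V\in\C\langle x,y\rangle$, each of whose monomials involves both variables, such that $1+\partial_xV$ and $1+\partial_yV$ generate the unit ideal.
\end{prop}

\begin{proof}
Let $\sigma$ be the ideal triangulation of the sphere with five punctures that has four self-folded triangles. Any two ideal triangulations are joined by ideal flips, and these correspond to mutations \cite[Theorem 30]{Lab1}. By Corollary \ref{coro:existence} and our assumption, $S(\sigma)$ is right-equivalent to an admissible potential $W$.

Here $Q^\flat$ consists of two 3-cycles with a common vertex $v$, and its other four vertices are special. For $\nu\in\{+,-\}^4$, choosing the corresponding lifts of the special vertices gives a full subquiver $Q_\nu$ of $Q(\sigma)$. It consists of two 3-cycles $x$ and $y$ at $v$. Let $s_\nu$, $s'_\nu$ and $t_\nu$ be the coefficients of $x$, $y$ and $xy$ in $W$. There are no multiple arrows, so $s_\nu s'_\nu\neq0$. Put
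\[
\iota(W)=\sum_\nu\nu_1\nu_2\nu_3\nu_4\,\frac{t_\nu}{s_\nu s'_\nu}.
\]

We claim that $\iota$ is invariant under right-equivalence. Rescaling the arrows preserves each summand. A unitriangular automorphism preserves the cubic part. It changes the $t_\nu$ only through terms that multiply an arrow incident to $v$ by a 3-cycle from the other half of the quiver. Such a term involves three of the four signs. It changes $t_\nu/s_\nu s'_\nu$ by the same amount for both values of the fourth sign, and the claim follows.

In $S(\sigma)$ exactly one $t_\nu$ is non-zero. So $\iota(W)\neq0$, and we can choose $\nu$ with $t_\nu\neq0$ in $W$. The restriction of an admissible QP to a full subquiver is admissible, since its algebra is the quotient by the omitted idempotents. On the cycle $x$ alone, $W$ restricts to a polynomial in $x$. Its derivative has no root, because a root would be non-zero and would give a non-nilpotent representation. So this polynomial is linear, and the same holds for $y$. After rescaling, the restriction of $W$ to $Q_\nu$ is $x+y+V$, where each monomial of $V$ involves both variables and $V\neq0$.

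Let $E=\C\langle x,y\rangle/(1+\partial_xV,1+\partial_yV)$. Put $E$ at each vertex of $Q_\nu$. Let the first arrows of the two cycles act by right multiplication by $x$ and $y$, and let the other arrows act as the identity. This representation satisfies the relations. By admissibility, $x$ and $y$ generate a nilpotent ideal of $E$. That ideal contains $-\partial_xV=1$, so $E=0$.
\end{proof}

The polynomial $V=0$ satisfies the conclusion trivially. The content of the proof is that $V$ can be taken with a \emph{non-zero coefficient of $xy$}, up to cyclic equivalence. This leads to the following problem, which we have not been able to settle.

\begin{question}
Let $V\in\C\langle x,y\rangle$ be a potential in which $xy$ has non-zero coefficient and every monomial involves both variables. Is the algebra $\C\langle x,y\rangle/(1+\partial_xV,\,1+\partial_yV)$ always non-zero?
\end{question}

If so, then the admissibility condition is not a mutation invariant, and the trivial summand in Theorem \ref{thm:stable} cannot be omitted in general. One-dimensional representations do not decide the matter, since the function $x+y(1+x)^2$ has no critical point on $\C^2$. Both linear terms matter as well: the cyclic derivatives of $x+(xy)^2$ do generate the unit ideal.

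\end{document}
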